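\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ZnMnO}{{$\mathrm{Zn}_{1-x}\mathrm{Mn}_x\mathrm{O}$}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\muB}{\mu_\mathrm{B}}
\newcommand{\kOe}{\;\mathrm{kOe}}
\newcommand{\K}{\;\mathrm{K}}
\newcommand{\mK}{\;\mathrm{mK}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title{Magnetization steps in $\mathbf{Zn_{1-x}Mn_xO}$:
How triplet satellites identify all eight exchange constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetization steps (MST's) from pairs give an antiferromagnetic exchange
constant $J$ and the coordination number of the neighbor involved. In \ZnMnO\
they gave four $J$'s, but a unique neighbor class for only one. It is shown
that triplets remove this limitation. For the randomly diluted Heisenberg
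model on the hcp structure, with exchange of any finite range, the
magnetization through order $x^2$ determines the $J$ of every class, unless
the $J$'s lie on a specified set of measure zero. For the hierarchy of $J$'s
in \ZnMnO, an exact inversion with no exceptional set is derived. The $T=0$
satellites of three pair MST's, all below $400\kOe$, give the value and sign
of each of the first eight $J$'s, even if some are equal, zero, or
ferromagnetic. If the fourth-largest $J$ belongs to class $n=6$, the MST near
$40\kOe$ must have a satellite $2.8\pm0.2\kOe$ above it, of relative height
$6x$. If it belongs to $n=7$, that satellite is absent to first order in $x$.
The published calculated height of the ramp from $c$-axis pairs at $x=0.0056$
is corrected from $1.39\%$ to $1.06\%$. The ratio of the two measured ramps,
$5.6$, then agrees with the value $5.7$ for coordination numbers $2$ and $12$.
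No new measurements are reported, and the choice between $n=6$ and $n=7$
awaits the proposed test.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Exchange constants in diluted magnetic semiconductors can be read from the
magnetization steps (MST's) of ion pairs~\cite{review}. The field at a step
gives $J$. Its height gives the coordination number, which is the usual means
of identifying a distant neighbor (DN)~\cite{prl98}. With this method Gratens
\emph{et al.}~\cite{gratens} found four constants in \ZnMnO. The two
nearest-neighbor (NN) constants are $J/\kB=-18.2$ and $-24.3\K$. The next,
$J^{(2)}/\kB=-0.543\K$, belongs to the neighbor along the $c$-axis. The fourth,
$J^{(3)}/\kB\approx-0.08\K$, belongs to either of two classes with twelve
members. Their simulated curves were insensitive to exchanges of classes with
the same coordination number. Density-functional calculations later assigned
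the larger NN constant to the in-plane bond~\cite{chanier}, but I know of no
later determination of the class of $J^{(3)}$. In addition, ferromagnetic
pairs produce no MST's, although ferromagnetic DN constants have been reported
in Co-doped ZnO~\cite{dambrosio}.

That a weakly coupled third spin displaces a pair MST was recognized by Larson,
Hass, and Aggarwal~\cite{larson}. The closest earlier work is that of Shapira
and Bindilatti~\cite{lopsided}. They computed the resulting fine structure for
two-exchange models on the square lattice, and it was used to measure the
weaker constant in a layered compound~\cite{layer}. Exchange constants have
also been inferred from magnetization curves by statistical
fitting~\cite{tamura}. Uniqueness is not automatic, since different Heisenberg
systems can have identical thermodynamics~\cite{schmidt}.

In the present work uniqueness is proved for the wurtzite cation structure
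(Sec.~\ref{s:general}), and an explicit inversion is derived for all eight
constants considered in Ref.~\onlinecite{gratens} (Sec.~\ref{s:eight}). The
consequences for $J^{(3)}$ are given in Sec.~\ref{s:j3}.

\section{CRYSTAL STRUCTURE AND CLASSIFICATION OF TRIPLETS}

\subsection{Neighbor Classes}

A cation site is written $(\ell,\bv)$, where $\ell c/2$ is its height and $\bv$
is its projection on the $c$-plane, in units of $a$. For even $\ell$, $\bv$
lies on a triangular lattice $\Lambda$. For odd $\ell$ it lies on
$\Lambda+\be_1$, whose shortest vectors $\be_1,\be_2,\be_3$ have
$|\be_i|^2=1/3$ and sum to zero.

As in Ref.~\onlinecite{gratens}, a class is a set of pairs that are equivalent
under the space group of the hcp cation structure. It is specified by $|\ell|$
and by $\bv$, up to the six operations that permute the $\be_i$ and, for even
$\ell$, up to $\bv\to-\bv$. The classes that can be reached in at most $R$ NN
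steps form the set $\mathcal{C}_R$, with $R\ge2$. The set $\mathcal{C}_2$
consists of the eight classes in Table~\ref{t:classes}.

\begin{table}[h]
\caption{\label{t:classes}The first eight classes, numbered as in
Ref.~\onlinecite{gratens}, and their coordination numbers $z_n$.}
\begin{ruledtabular}
\begin{tabular}{c|cccccccc}
$n$       &1&2&3&4&5&6&7&8\\ \hline
$|\ell|$  &0&1&1&2&0&1&2&0\\
$|\bv|^2$ &1&1/3&4/3&0&3&7/3&1&4\\
$z_n$     &6&6&6&2&6&12&12&6
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Triplet Counts}

For a given pair of class $n$, let $t_n(j,k)$ be the number of third sites that
are of class $j$ with respect to one end, and of class $k$ with respect to the
other, in either order. Table~\ref{t:counts} is obtained by listing
$(|\ell|,|\bv|^2)$ for each site relative to both ends. As a check, class $j$
occurs $2z_j$ times in each row, or $2z_j-2$ times when $j=n$.

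For example, a pair of class 4 has its ends in layers $0$ and $2$.
\begin{enumerate}
\item Layer $1$ is a mirror plane. It contains 3 sites of type $(2,2)$, 3 of
type $(3,3)$, and 6 of type $(6,6)$.
\item Layers $0$ and $2$ supply the types $(1,7)$, $(5,0)$, and $(8,0)$.
\item Layers $-1$ and $3$ supply $(2,0)$, $(3,0)$, and $(6,0)$.
\item Layers $-2$ and $4$ supply $(4,0)$ and $(7,0)$.
\end{enumerate}

\begin{table}[h]
\caption{\label{t:counts}Third sites around pairs of classes 1, 2, and 4. The
entry $t\,(j,k)$ means $t_n(j,k)=t$. The index $0$ denotes any class beyond the
eighth. The total number of sites is $N_n$. The last column lists the sites
that produce satellites.}
\begin{ruledtabular}
\begin{tabular}{cc|p{4.3cm}|p{8cm}}
$n$&$N_n$&Other sites&Satellite sites\\ \hline
1&74&2(1,1), 2(2,2), 4(1,5), 4(1,8), 4(2,3), 4(2,6)
 &4(3,0), 4(5,0), 12(6,0), 12(7,0), 6(8,0), 4(3,6), 4(4,7), 4(5,8), 2(6,6),
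  4(7,7)\\ \hline
2&74&4(1,2), 4(1,3), 4(1,6), 2(2,4), 4(2,7)
 &2(3,0), 2(4,0), 6(5,0), 8(6,0), 12(7,0), 8(8,0), 2(3,5), 4(3,7), 4(5,6),
  4(6,7), 4(6,8)\\ \hline
4&86&12(1,7), 3(2,2), 6(2,0), 2(4,0)
 &3(3,3), 6(6,6), 6(3,0), 12(5,0), 12(6,0), 12(7,0), 12(8,0)
\end{tabular}
\end{ruledtabular}
\end{table}

\section{MODEL}

\subsection{Expansion in the Concentration}

Sites are occupied independently, with probability $x$, by spins $S$. The
hamiltonian is
\begin{equation}
\mathcal{H}=\sum_{i<j}K_{ij}\,\bS_i\cdot\bS_j-h\sum_iS_i^z ,
\end{equation}
where $h=g\muB H>0$, and $K_{ij}=K_n\equiv-2J(n)$ for a pair of class $n$.
Positive $K_n$ is antiferromagnetic. All $K_n$ outside $\mathcal{C}_R$ vanish.
In defining clusters, every class in $\mathcal{C}_R$ counts as a bond, even if
its $K_n$ is zero.

The probability that an ion is in a cluster of more than three spins is
$O(x^3)$. The mean value of $S^z$ per magnetic ion is therefore
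\begin{equation}
m=m_0(h,T)+x\,m_1(h,T)+x^2m_2(h,T)+O(x^3),
\end{equation}
where the coefficients are finite sums over singles, pairs, and triplets. The
term $m_1$ depends only on the values $K_n$ and their weights $z_n$. Even when
the NN's are assumed to have the two largest constants, it cannot distinguish
among $2\times3!\times2=24$ assignments within $\mathcal{C}_2$.

\subsection{Energy Levels of a Triplet}

In this subsection $S=5/2$. In the triplet $(K;u,w)$, spins 1 and 2 are coupled
by $K$, and spin 3 is coupled to them by $u$ and $w$. Let $\sigma=(u+w)/2$,
$\delta=(u-w)/2$, and $\mathbf{P}=\bS_1+\bS_2$. Apart from a constant, the
exchange energy is
\begin{equation}
\tfrac12K\mathbf{P}^2+\sigma\,\bS_3\cdot\mathbf{P}+\delta V,\qquad
V=\bS_3\cdot(\bS_1-\bS_2).
\end{equation}
The case $\delta=0$ is Kambe's solvable model~\cite{kambe}. The operator $V$ is
odd under interchange of spins 1 and 2, so it changes $P$ by $\pm1$. Because
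$-S(S+1)\le\bS_i\cdot\bS_j\le S^2$, its norm is at most $15$.

For total spin $S+k$, with $-2\le k\le5$, the matrix is tridiagonal in $P$,
where $|k|\le P\le\min(5,5+k)$. Its diagonal elements are
\begin{equation}
d(k,P)=\tfrac12(K-\sigma)P(P+1)+\tfrac12\sigma k(k+6). \label{e:diag}
\end{equation}
Write the lowest level as $E_k=\min_Pd(k,P)-\Delta_k$. Then
$0\le\Delta_k\le15|\delta|$. At $T=0$ the ground state minimizes $E_k-hk$.

A sharper bound on $\Delta_k$ is also needed. Let $G$ be the separation of the
two lowest diagonal elements, and let $v\le15$ be the magnitude of the element
of $V$ between them. Eliminating all states except the lowest gives
$\Delta_k=\delta^2v^2[(B+\Delta_k)^{-1}]_{11}$. Here $B$ is the remaining
block, measured from the lowest diagonal element, so that $B_{11}=G$ and
$B\ge G-15|\delta|$. Thus, if $G>15|\delta|$,
\begin{equation}
\frac{\delta^2v^2}{G+\Delta_k}\le\Delta_k\le\frac{\delta^2v^2}{G-15|\delta|}.
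\label{e:bound}
\end{equation}

For $K>\sigma$ and $k\ge0$ the lowest element has $P=k$, and
\begin{equation}
E_k=\tfrac12Kk(k+1)+S\sigma k-\Delta_k,\qquad G=(k+1)(K-\sigma). \label{e:Ek}
\end{equation}
For $k<0$ the right side of the first equation is a lower bound on $E_k$.

To find $v$ in this case, put $\mathbf{N}=\bS_1-\bS_2$. The standard matrix
element~\cite{condon} in the states $|P,P^z\rangle$ gives
$\|N^z|k,k\rangle\|^2=[36-(k+1)^2]/(2k+3)$. The commutator $N^+=[N^z,P^+]$ shows
that $\|N^+|k,k\rangle\|^2$ is $2(k+1)$ times larger. Applying $V$ to
$|k,k\rangle|S,S\rangle$ then gives
\begin{equation}
v_k^2=S(S+k+1)\,\frac{36-(k+1)^2}{2k+3}.
\end{equation}
In particular $v_0^2=1225/12$, $v_1^2=72$, and $v_3^2=325/9$.

\subsection{States with One Spin Deviation}

For any cluster and any $S$, define the matrix $L$ by $L_{ii}=\sum_jK_{ij}$ and
$L_{ij}=-K_{ij}$. The states with one spin deviation lie at $h-S\lambda$ above
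the fully aligned state, where $\lambda$ runs over the eigenvalues of $L$. For
a pair these are $0$ and $2K$. For a triplet they are $0$ and
\begin{equation}
\lambda_\pm=K+u+w\pm\sqrt{K^2+u^2+w^2-Ku-Kw-uw}. \label{e:lambda}
\end{equation}

\section{EXCHANGE CONSTANTS OF ANY FINITE RANGE}
\label{s:general}

\subsection{Uniqueness}

\textbf{Result 1.} \emph{Fix $S$ and $R$. If the vector
$(K_n)_{n\in\mathcal{C}_R}$ lies outside a certain finite union of hyperplanes
and cubic hypersurfaces, then no other vector of exchange constants on
$\mathcal{C}_R$ gives the same functions $m_1(h,T)$ and $m_2(h,T)$.}

No assumption is made about signs or relative sizes. Some exceptions are
unavoidable. For example, the bonds of classes 8 and 3 form four disconnected
hcp structures, each obtained from the NN structure by $\bv\to-2\bv$. A model
with only $(K_1,K_2)$ therefore has exactly the same $m$ as one with the same
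two values on classes $(8,3)$.

\subsection{Reduction to Permutations of Classes}

Let $\beta=1/\kB T$. For $h\to\infty$, each of the coefficients in the
expansion in $x$ obeys
\begin{equation}
S-m=e^{-\beta h}\,\Theta(\beta)+O(e^{-2\beta h}),
\end{equation}
where $\Theta$ is the average of $\Tr e^{\beta SL}$ per ion. The coefficient of
$x$ in $\Theta$ is
\begin{equation}
\tfrac12\sum_nz_n\left(e^{2\beta SK_n}-1\right).
\end{equation}
Suppose that the $K_n$ are distinct and nonzero, which excludes finitely many
hyperplanes. Distinct exponentials are linearly independent. Any competing
vector is therefore $K_n'=K_{\pi(n)}$, for a permutation $\pi$ of
$\mathcal{C}_R$ that preserves $z_n$.

Next consider the term in $\beta^3$. For each cluster,
\[
\Tr L^3=\sum_iL_{ii}^3+3\sum_{i\ne j}L_{ii}K_{ij}^2
-\sum_{i,j,k}K_{ij}K_{jk}K_{ki}.
\]
With $p_s=\sum_nz_nK_n^s$, its average per ion is
\begin{equation}
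4xp_3+x^2\left[6(p_1p_2-p_3)-C\right]+O(x^3),
\end{equation}
where
\begin{equation}
C=\sum_nz_nK_n\sum_{j\le k}t_n(j,k)K_jK_k .
\end{equation}
The $p_s$ are unchanged by $\pi$, so $C(K')=C(K)$. For a given $\pi$ this
equation defines a cubic hypersurface, unless it holds identically.

The coefficient of $K_nK_jK_k$ in $C$ is $3z_nt_n(j,k)/\mu$, where $\mu$ is the
number of times that $n$ occurs among $n,j,k$. If the equation holds
identically, $\pi$ therefore preserves all the counts $t_n(j,k)$ within
$\mathcal{C}_R$. It remains to show that such a $\pi$ is the identity.

\subsection{Identification of the Classes from the Counts}

Say that a set of classes generates $n$ if $n$ is reached by repeatedly adding
classes $n'$ for which $t_{n'}(j,k)>0$, with $j$ and $k$ already in the set.
This relation is preserved by $\pi$. The classes are fixed in four steps.

\begin{enumerate}
\item \emph{Class 1.} The count $t_n(n,n)$ is positive exactly when $\ell=0$,
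so $\pi$ permutes the in-plane classes. Class 1 generates all of them. Any
other in-plane class with $z_n=6$ spans a proper sublattice of $\Lambda$, and
cannot generate class 1. Hence $\pi(1)=1$.

\item \emph{Class 2.} The class $n=\pi(2)$ has $\ell\ne0$, $z_n=6$, and
$t_n(1,n)>0$. For even $\ell\neq0$, $z_n$ is 2, 12, or 24. Thus $\ell$ is odd,
and there are three sites in each of the layers $\pm\ell$, separated from one
another by $\sqrt3|\bv|$. The condition $t_n(1,n)>0$ forces $|\bv|^2=1/3$.
Classes 1 and 2 generate all of $\mathcal{C}_R$, whereas 1 and $n$ generate
only layers that are multiples of $\ell$. Hence $|\ell|=1$ and $\pi(2)=2$.

\item \emph{In-plane classes.} Write $\bv=(p,q)$ in a $60^\circ$ basis, with
$p\ge q\ge0$, and use induction on the number of steps $d=p+q$. The NN's of
$\bv$ at $d-1$ steps are $(p-1,q)$ and, if $q>0$, $(p,q-1)$. Their classes are
given by the counts $t_n(1,j)$, and are already fixed. It follows that $\pi(n)$
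is also at $d$ steps, with NN's of the same classes. For $d\ge3$ this set of
classes determines $q$. For $d=2$ the two candidates are distinguished by
$t_5(1,1)=2$ and $t_8(1,1)=1$.

\item \emph{Higher layers.} Use induction on $\ell\ge1$, and let
$n=(\ell,\bv)\ne2$. The steps of a shortest path to this site can be rearranged
so that the last one is upward. One of the three NN's below the site is
therefore within $R-1$ steps, and all three are within $R$ steps. The counts
$t_n(2,j)$, for $j$ in layer $\ell-1$, give the classes of these sites, as seen
from both ends of the pair. The class $\pi(n)$ has the same counts, so it is in
layer $\ell$ or $|\ell-2|$. All layers below $\ell$ are already fixed, so it is
in layer $\ell$. The squared lateral distances of the counted sites are
\[
|\bv|^2+\tfrac13-2\bv\cdot\be_i\quad(\ell\ \text{odd}),\qquad
|\bv|^2+\tfrac13\pm2\bv\cdot\be_i\quad(\ell\ \text{even}).
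\]
Their mean gives $|\bv|^2$. The three numbers $\bv\cdot\be_i$, whose sum is
zero, then follow up to order and, for even $\ell$, up to a common sign. This
specifies the class, so $\pi(n)=n$.
\end{enumerate}
Result 1 is thereby proved.

\section{EIGHT EXCHANGE CONSTANTS FROM SATELLITES OF THREE STEPS}
\label{s:eight}

\subsection{Overall View}

Result 1 uses the temperature dependence, and it excludes equal or vanishing
constants. Both restrictions can be removed for \ZnMnO. Let $S=5/2$ and $R=2$.
Denote the smaller and larger of $K_1,K_2$ by $K_<$ and $K_>$, and put
$r=K_>/K_<$. Assume that
\begin{equation}
K_<\ge30K_4>0,\qquad1.3\le r\le1.36,\qquad
|K_n|<K_4/5\ \ (n=3,5,6,7,8). \label{e:hyp}
\end{equation}
The last five classes will be called weak.

The measured values~\cite{gratens} are $K_</K_4\approx33$, $r\approx1.34$, and
$J^{(3)}/J^{(2)}\approx0.15$. For the unmeasured constants the last inequality
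is an assumption. It is supported, for antiferromagnetic constants, by the
absence of other observed ramps.

The pair MST's give $K_4$, $K_<$, and $K_>$, and so define three open windows,
\begin{equation}
W_4=(4.5K_4,\ 5.5K_4),\qquad W_n=(K_n-K_4,\ K_n+4K_4)\quad(n=1,2).
\end{equation}
These are disjoint, and they correspond to about $36$--$44$, $262$--$302$, and
$354$--$394\kOe$. Each contains one pair MST, at $h_4=5K_4$ or at $h_n=K_n$.

\textbf{Result 2.} \emph{Under conditions (\ref{e:hyp}), the pair MST's and the
$T=0$ spectrum $dm_2/dh$ in the three windows determine all eight $K_n$
uniquely, including which NN constant is the in-plane one. The window $W_4$
alone gives $K_3$, $K_6$, and the unordered values $\{K_5,K_7,K_8\}$.}

The proof first locates the steps of every triplet relative to the windows, and
then uses the integer weights in Table~\ref{t:counts}.

\subsection{Steps from the Various Triplets}

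In the first three cases below, energies are in units of $K_4$.

\subsubsection{Weak bonds only}

Let $\nu_i=S-S_i^z$. A pair in a state of spin $2S-p$ has
$S^2-\bS_i\cdot\bS_j=2Sp-p(p-1)/2$, and $p\le\nu_i+\nu_j$. Hence
$0\le S^2-\bS_i\cdot\bS_j\le2S(\nu_i+\nu_j)$. The energy of a triplet with
only weak bonds, measured from the aligned state, is then at least
$(h-2)\sum_i\nu_i$. Such a triplet is saturated below all three windows.

\subsubsection{A class-4 bond but no NN bond}

The chain with two class-4 bonds is the triplet $(0;1,1)$. By
Eq.~(\ref{e:diag}) its steps are at $h=3.5,4.5,\dots,7.5$, outside the open
windows.

Table~\ref{t:counts} shows that all other triplets in this group are $(1;u,u)$
or $(1;u,0)$, with $|u|<1/5$. At $h=4.5$, Eq.~(\ref{e:Ek}) places the level
$k=4-j$ above the level $k=4$ by at least
\[
\tfrac12j^2-S|\sigma|j-\Delta_{4-j}.
\]
This is positive for every $j\ge1$. For $(1;u,u)$, $S|\sigma|<1/2$ and
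$\Delta_k=0$. For $(1;u,0)$, $S|\sigma|<1/4$ and $\Delta_k<3/2$, while
Eq.~(\ref{e:bound}) gives $\Delta_3<0.18$.

The only step that can occur above $h=4.5$ is therefore the last one, at
$S\lambda_+$. With units restored, its exact positions for the two types are
\begin{align}
\chi(u)&=5K_4+\tfrac52u, \label{e:chi}\\
\psi(u)&=\tfrac52\left[K_4+u+\sqrt{K_4^2-K_4u+u^2}\right]. \label{e:psi}
\end{align}
Both functions are strictly increasing, and both lie in $W_4$ for $|u|<K_4/5$.

\subsubsection{One NN bond}

Here $K\ge30$. Either $u$ and $w$ are both weak or zero, or one of them equals
$1$. In all cases $-0.2<\sigma<0.6$ and $|\delta|<0.6$, so $\Delta_k<9$.

By Eq.~(\ref{e:diag}), the levels with $k<0$ lie above $E_0\le0$. For $k\ge2$,
Eq.~(\ref{e:Ek}) gives $(E_k-E_1)/(k-1)>2K-9.5>1.5K$. All windows are below
$1.5K_<$, so the only relevant step is at
\begin{equation}
\phi(u,w)=E_1-E_0=K+S\sigma+\Delta_0-\Delta_1 .
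\end{equation}
From Eq.~(\ref{e:bound}), $\Delta_1\le\Delta_0<1.9$. If neither $u$ nor $w$ is a
class-4 bond, then $|\delta|<0.2$ and $\Delta_0<0.16$. It follows that
\begin{equation}
\begin{array}{ll}
K-0.5<\phi<K+0.66&\text{without a class-4 bond},\\
K+1<\phi<K+3.4&\text{with a class-4 bond}.
\end{array}\label{e:sep}
\end{equation}
Both ranges are inside the window of the NN pair.

The function $\phi(u,u)=K+Su$ is strictly increasing. The same is true of
$\phi(u,0)$ for $|u|<1/5$. To see this, note that $E_k$ is the lowest eigenvalue
of a matrix linear in $u$. Thus $\Delta_k$ is convex in $u$, and it is
non-negative and vanishes at $u=0$. At $u=\pm2/5$, Eq.~(\ref{e:bound}) gives
$\Delta_0<0.16$ and $\Delta_1<0.06$. For $|u|<1/5$ their slopes are therefore
smaller in magnitude than $0.8$ and $0.3$. The sum of these is less than the
slope $1.25$ of the term $S\sigma$.

\subsubsection{Two or three NN bonds}

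Energies are now in units of $K_<$. The windows are contained in
$(0,0.19)\cup(0.96,1.5)$.

The closed triplets are $(K_1;K_1,K_1)$ and $(K_1;K_2,K_2)$, and both have
$\delta=0$. The first has no step below $1.5$. By Eq.~(\ref{e:diag}), the two
lowest steps of the second are at
\[
3.5-2r\ \ \text{and}\ \ 3.5-r\quad(K_1>K_2),\qquad
4-2.5r\ \ \text{and}\ \ 5-2.5r\quad(K_1<K_2).
\]
For the allowed $r$, the lower step is between $0.6$ and $0.9$, and the next is
at $1.6$ or higher.

In an open triplet, $u$ and $w$ are the NN bonds, $|K|\le1/30$, and
$|\delta|<0.153\,\sigma$. The lowest diagonal element has the largest allowed
$P$. For $k<0$ it exceeds $d(0,5)$ by more than $2.33\,\sigma>15|\delta|$, so
these levels are never the ground state. For $k\ge1$ it exceeds $d(0,5)$ by at
least $3.5\,\sigma k$. If $\delta=0$, there is no step below $3.5\,\sigma$. If
$\delta\ne0$, then $\sigma\ge1.15$, and Eq.~(\ref{e:bound}) with $v\le15$ and
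$G>4.83\,\sigma$ gives $\Delta_k<2.1\,\sigma$. There is then no step below
$1.4\,\sigma>1.5$.

No triplet in this group has a step in any window.

\subsection{Constants Obtained from the Low-Field Window}

Let $[y]$ denote a line of unit weight at $h=y$. Per ion, the number of isolated
pairs of class $n$ is $\frac12z_nx(1-x)^{N_n}$. The number of triplets formed
from such pairs with a satellite site of type $(j,k)$ is
$\frac12z_nt_n(j,k)x^2+O(x^3)$. Each step found above raises $S^z$ by one.
Therefore, inside $W_n$, the quantity
\begin{equation}
F_n\equiv\frac{2}{z_n}\frac{dm_2}{dh}+N_n[h_n]
\end{equation}
is a sum of unit lines, one for each satellite site in Table~\ref{t:counts}.
The two NN classes have the same $z_n$ and $N_n$, so $F_n$ can be formed before
they are identified.

For $n=4$,
\begin{equation}
\tfrac13F_4=[\chi(K_3)]+2[\chi(K_6)]+2[\psi(K_3)]
+4\sum_{j=5}^{8}[\psi(K_j)]. \label{e:F4}
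\end{equation}
The following procedure is valid whether or not some of the lines coincide.
\begin{enumerate}
\item Exactly one field in $F_4/3$ has odd weight. It is $\chi(K_3)$, and it
gives $K_3$.
\item Subtract $[\chi(K_3)]+2[\psi(K_3)]$, and divide by 2. Again exactly one
field has odd weight. It is $\chi(K_6)$, and it gives $K_6$.
\item After the two lines involving $K_6$ are also subtracted, the remainder
gives the three values $\{K_5,K_7,K_8\}$, with their multiplicities.
\end{enumerate}
A ferromagnetic constant appears as a satellite below the pair line.

\subsection{Constants Obtained from the NN Windows}

By Eq.~(\ref{e:sep}), the highest line in each NN window comes from the sites
with a class-4 bond, and it is separated from all the others. Its weight is 4
for the in-plane pair, from type $(4,7)$. It is 2 for the out-of-plane pair,
from type $(4,0)$. This identifies $K_1$ and $K_2$.

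In $F_1/2$ the only types with odd weight are $(8,0)$ and $(6,6)$. Since $K_6$
is known, the second can be subtracted. The one remaining field with odd weight
is $\phi(K_8,0)$, which gives $K_8$.

Now remove from $F_1$ the highest line and all lines that depend only on $K_3$,
$K_6$, and $K_8$. One quarter of the remainder is
\begin{equation}
[\phi(K_5,0)]+[\phi(K_5,K_8)]+3[\phi(K_7,0)]+[\phi(K_7,K_7)].
\end{equation}
The unordered values $\{K_5,K_7\}=\{u,w\}$ are known. Suppose that $u<w$, and
that both assignments give the same remainder. Then
\[
[\phi(u,K_8)]+2[\phi(w,0)]+[\phi(w,w)]
=[\phi(w,K_8)]+2[\phi(u,0)]+[\phi(u,u)].
\]
Because $\phi(u,0)\ne\phi(w,0)$, each double line must be matched by the two
single lines on the other side. In particular, $\phi(w,w)=\phi(u,0)$ and
$\phi(u,u)=\phi(w,0)$. Monotonicity then gives
\[
\phi(u,0)=\phi(w,w)>\phi(u,u)=\phi(w,0)>\phi(u,0),
\]
which is impossible. Thus $K_5$ and $K_7$ are determined, and Result 2 is
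proved.

\section{THE DN CLASS ASSOCIATED WITH $J^{(3)}$}
\label{s:j3}

\subsection{Published Ramp Heights}

For $x=0.0056$, Ref.~\onlinecite{gratens} reports two measured ramps,
$\Delta m^{(2)}=1.3\%$ and $\Delta m^{(3)}\approx7.3\%$ of the technical
saturation value $M_s$. The first was compared with a calculated value of
$1.39\%$ for pairs and triplets that contain only class-4 bonds.

That calculated value is too large. The fraction of ions with a class-4
neighbor is $1-(1-x)^2$. The ratio of $M_s$ to the true saturation value $M_0$
is at least $(1-x)^{12}$. These clusters can therefore contribute at most
$1.20\%$.

In the model with classes 1, 2, and 4, the pair requires 23 empty sites and the
triplet requires 32. The triplets contain a fraction $3x^2(1-x)^{32}$ of the
ions, and they gain two thirds of their full moment on the ramp. With
$M_s/M_0=0.936$, of which $0.935$ comes from ions without a NN,
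\begin{equation}
\Delta m^{(2)}=\frac{2x(1-x)^{23}+2x^2(1-x)^{32}}{M_s/M_0}=1.06\%.
\end{equation}

The correction strengthens the assignment of coordination numbers. For
$\Delta m^{(3)}$, Ref.~\onlinecite{gratens} calculates $3.1\%$ for $z_n=6$ and
$6.0\%$ for $z_n=12$. The measured $7.3\%$ is about midway between the latter
and the value near $9\%$ expected for 18 neighbors.

The ratio of the two ramps is a cleaner test, because to leading order it is
the ratio of the coordination numbers and does not depend on $x$. The predicted
ratios for 6, 12, and 18 neighbors are $2.9$, $5.7$, and about $8.5$. The
measured ratio is $5.6$.

The two ramps thus exceed their calculated values by a common factor, $1.23$ and
$1.22$. This could reflect a local Mn concentration near $0.007$, or a common
error in extracting the heights. Since no uncertainties were quoted for the
heights, these explanations cannot be separated.

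\subsection{Satellites Expected for Each Assignment}

A total of twelve neighbors allows class 6, class 7, or two classes with $z_n=6$
and nearly equal constants~\cite{gratens}. Equation~(\ref{e:F4}) gives a
different pattern in $W_4$ for each of these alternatives
(Table~\ref{t:test}).

The difference between classes 6 and 7 is geometrical. Six sites in the mirror
plane of a $c$-axis pair are class-6 neighbors of \emph{both} ends. A spin on
one of them displaces the step about twice as far as a spin coupled to one end.
No site is a class-7 neighbor of both ends.

\begin{table}[h]
\caption{\label{t:test}Satellites of the fifth MST from $J^{(2)}$ pairs, when
the other weak constants are negligible. Heights are relative to the pair step,
to first order in $x$. Shifts follow from Eqs.~(\ref{e:chi}) and (\ref{e:psi})
with $g=2.0016$, $J^{(2)}/\kB=-0.543\K$, and the fitted values~\cite{gratens}
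$J^{(3)}/\kB=-0.074\pm0.005\K$ for $n=6$ and $-0.082\pm0.005\K$ for $n=7$.}
\begin{ruledtabular}
\begin{tabular}{c|cc|cc}
Class of $J^{(3)}$&Height of $\psi$&Shift (kOe)&Height of $\chi$&Shift (kOe)\\
\hline
6&$12x$&$1.5\pm0.1$&$6x$&$2.8\pm0.2$\\
7&$12x$&$1.7\pm0.1$&0&\\
3 and 5, or 3 and 8&$18x$&&$3x$&\\
5 and 8&$24x$&&0&
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Anisotropies and Resolution}

The remarks in this subsection are practical estimates. They are not part of
Results 1 and 2, which concern isotropic exchange and a random distribution.

\begin{enumerate}
\item For $\mathbf{H}\parallel\mathbf{c}$, the single-ion term $DS_z^2$ changes
the energy of every state with one spin deviation by the same amount, $-4D$. It
moves the fifth step and its satellites together, and leaves their separations
unchanged. The shift of $\chi$ therefore measures $J(6)$ without knowledge of
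$D$.

\item In first order, point-dipole interactions with the third spin change the
separations by less than $0.2\kOe$.

\item The thermal width of a line, $3.5\kB T/g\muB$, is $0.5\kOe$ at $20\mK$.
The measured lines have additional width~\cite{gratens}, so a fit of the line
shape may be necessary. The line from class-4 chains lies $4.0\kOe$ above the
pair line, with relative height $x$.

\item Two spins, each coupled to one end of the pair, produce a line near
$\chi$. Its relative height is of order $\binom{12}{2}x^2$, which is $0.2\%$ at
$x=0.0056$ and $3\%$ at $x=0.021$. The corresponding values of $6x$ are $3.4\%$
and $13\%$. The test is therefore the linear dependence of the height on $x$.

\item The weak satellites in the NN windows require comparable resolution, in
equilibrium, near $300\kOe$. This is much more demanding than the test in
$W_4$.
\end{enumerate}

The satellite heights are not reported in Ref.~\onlinecite{gratens}, so the
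class of $J^{(3)}$ is not decided here. The measurement that would decide it is
the shape of the MST near $40\kOe$ as a function of $x$, in the field and
temperature range already used in that work.

\begin{thebibliography}{99}
\bibitem{review} Y. Shapira and V. Bindilatti, J. Appl. Phys. \textbf{92}, 4155
(2002).
\bibitem{prl98} V. Bindilatti, E. ter Haar, N. F. Oliveira, Jr., Y. Shapira, and
M. T. Liu, Phys. Rev. Lett. \textbf{80}, 5425 (1998).
\bibitem{gratens} X. Gratens, V. Bindilatti, N. F. Oliveira, Jr., Y. Shapira,
S. Foner, Z. Golacki, and T. E. Haas, Phys. Rev. B \textbf{69}, 125209 (2004).
Numerical values are quoted from arXiv:cond-mat/0310591.
\bibitem{chanier} T. Chanier, M. Sargolzaei, I. Opahle, R. Hayn, and
K. Koepernik, Phys. Rev. B \textbf{73}, 134418 (2006).
\bibitem{dambrosio} S. D'Ambrosio \emph{et al.}, Phys. Rev. B \textbf{86},
035202 (2012).
\bibitem{larson} B. E. Larson, K. C. Hass, and R. L. Aggarwal, Phys. Rev. B
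\textbf{33}, 1789 (1986).
\bibitem{lopsided} Y. Shapira and V. Bindilatti, arXiv:cond-mat/0609715, and the
companion paper, arXiv:cond-mat/0609701.
\bibitem{layer} X. Gratens \emph{et al.}, Phys. Rev. B \textbf{75}, 184405
(2007).
\bibitem{tamura} R. Tamura and K. Hukushima, arXiv:1701.09063.
\bibitem{schmidt} H.-J. Schmidt and M. Luban, arXiv:cond-mat/0012225.
\bibitem{kambe} K. Kambe, J. Phys. Soc. Jpn. \textbf{5}, 48 (1950).
\bibitem{condon} E. U. Condon and G. H. Shortley, \emph{The Theory of Atomic
Spectra} (Cambridge University Press, 1935), Chap.~III.
\end{thebibliography}
\end{document}
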